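# Erase-and-Restart Coding for Finite-State Channels with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching inner and outer bounds are derived on the feedback capacity of an arbitrary finite-state channel with an unknown initial state. The state may be hidden from both terminals and driven by the input, and no mixing condition is imposed. First, an inner bound is obtained from a scheme that abandons a transmission and restarts as soon as its information density falls behind schedule. Then a strong converse is shown to meet this bound with an explicit rate of convergence. Consequently, the feedback capacity of every finite-state channel with rational transition probabilities can be computed to any accuracy. On connected channels it does not depend on the initial state, and the bounds of Permuter, Weissman and Goldsmith coincide. Finally, a two-phase scheme is used to determine the reliability function of variable-length codes on all connected unifilar channels and all channels with positive transition probabilities.

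## I. Introduction

Gallager [1, Sec. 4.6] associated two capacities with a finite-state channel (FSC), one for the worst initial state and one for the best, and proved that they agree on indecomposable channels. The lower one is approached from below by finite computations and the upper one from above, so their agreement makes the capacity computable. Without some such condition the problem is intractable: Elkouss and Pérez-García [2] showed that no algorithm approximates the capacity of a general FSC with a given initial state.

With feedback, Gallager's argument breaks down, because the transmitter can react to the outputs and thereby keep the influence of the initial state alive. Permuter, Weissman and Goldsmith [3] bounded the feedback capacity by the two limits

$$\underline C=\lim_{k\to\infty}\tfrac1k\max\min_{s}I(X^k\to Y^k|s),\qquad \overline C=\lim_{k\to\infty}\tfrac1k\max\max_{s}I(X^k\to Y^k|s),$$

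where the outer maximum is over causal input distributions; see also [4]. They proved equality for indecomposable channels without intersymbol interference. The capacity is also known for connected channels whose state is available to the transmitter, either because the channel is unifilar [5] or as side information [6]. Indecomposable channels with feedback were studied further in [7].

When the state is both hidden and driven by the input, it has remained open, to our knowledge, whether connectivity forces $\underline C=\overline C$, and whether the feedback capacity can be computed. Grigorescu, Boche, Schaefer and Poor [8] showed that it cannot be computed from approximations of the transition probabilities alone. We prove that $\underline C=\overline C$ on every connected FSC. We also prove that the feedback capacity of every FSC, with the initial state unknown, is computable once we are told which transition probabilities are zero.

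A second line of work concerns variable-length codes. Burnashev [9] found their reliability function on memoryless channels, and Yamamoto and Itoh [10] attained it with a two-phase scheme. Como, Yüksel and Tatikonda [11] extended the result to Markov channels whose state is seen by both terminals. For unifilar channels, where the receiver does not see the state, Anastasopoulos and Wu [12] gave upper and lower bounds and compared them numerically. We determine this function for every connected unifilar channel, and for hidden-state channels with positive transition probabilities.

One step of our method has a parallel in the work of Nakiboğlu and Zheng [13] on errors-and-erasures decoding over memoryless channels. Extending the straight-line bound of [14], they cut a feedback code at an intermediate time and regard the remainder as a new code whose prior is the posterior at the cut. They use this to prove outer bounds. We use a similar cut to *construct* a code, by cutting at a time after which the code never falls behind. The resulting code works only from one state and only with small probability. We make it reliable by erasing and repeating, as in [10], [13].

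The cut is located by a rising-sun argument; a similar choice of starting time appears in the theory of partially observed decision processes [15]. Abandoning unpromising rounds was used for individual noise sequences in [16].

Section II fixes the model. Section III derives the inner bound. Section IV derives the outer bound and the capacity theorem. Section V treats variable-length codes.

## II. Model and Notation

The input, output and state alphabets $\mathcal X,\mathcal Y,\mathcal S$ are finite, and $\sigma=|\mathcal S|$. Logarithms are natural and $h(\cdot)$ is the binary entropy function. Given the entire past, the pair $(Y_t,S_t)$ has distribution $W(\cdot,\cdot|X_t,S_{t-1})$. We write $W(y|x,s)=\sum_{s'}W(y,s'|x,s)$. The transmitter sees the past outputs, and neither terminal sees the states.

A *strategy* $u$ of length $k$ is a sequence of maps $u_t:\mathcal Y^{t-1}\to\mathcal X$, $t\le k$. We denote by $p_s(y^t|u)$ the probability of the outputs $y^t$ under $u$ when $S_0=s$. A code of length $n$ assigns a strategy to each of $M$ equally likely messages, and an estimate $\hat{\mathsf M}$ of the message $\mathsf M$ to each $y^n$.

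**Definition 1.** The feedback capacity $C$ is the supremum of the rates of code sequences whose error probability tends to zero from every initial state. The capacity $C(s)$ is defined likewise, with only the initial state $s$ considered.

Draw an edge $s\to s'$ if $\sum_yW(y,s'|x,s)>0$ for some $x$. A *closed class* is a strongly connected component of this graph with no outgoing edge. The channel is *connected* if $\mathcal S$ is a closed class. For a closed class $B$ let

$$I_k(B)=\max_{s\in B}\max_{P_U}I(U;Y^k|S_0=s),\qquad c_k=\min_B\frac{I_k(B)}k,$$

where $U$ is a random strategy of length $k$. The inner maximum is the capacity of a finite memoryless channel, and it equals the maximal directed information [3], [4]. Thus $\overline C=\lim_k c_k$ on connected channels.

Let $w$ be the smallest positive value of $\sum_yW(y,s'|x,s)$. We use three constants:

$$\gamma=\sigma^{-2}\Big(\frac{w}{|\mathcal X|}\Big)^{\sigma-1},\qquad v=(1+\ln|\mathcal Y|)^2+1,\qquad \Gamma=32v^2\big(4+2\ln(8\sigma v)+2\sigma\ln|\mathcal Y|\big).$$

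## III. An Achievable Rate for Every Finite-State Channel

The quantity $I_k(B)$ refers to the best state of $B$. The transmitter can reach that state with positive probability, but cannot tell whether it has done so. Using a whole code of length $k$ on each guess would waste a constant fraction of the time. In this section we build a code on which unproductive guesses are dropped at once, so that they cost almost nothing.

### A. Trials That Never Fall Behind

A *trial* of length $N$ consists of a state $s$ and a distribution $\mu$ on strategies of length $N$. Its *score* is

$$\Lambda_t(u,y^t)=\ln\frac{p_s(y^t|u)}{\sum_{\tilde u}\mu(\tilde u)p_s(y^t|\tilde u)},$$

with $\Lambda_t=-\infty$ if the numerator vanishes. For every fixed $y^t$,

$$\sum_u\mu(u)e^{\Lambda_t(u,y^t)}\le1. \tag{1}$$

**Lemma 1.** *Let $B$ be a closed class, and let $R,\delta>0$ satisfy $k(R+\delta)\le I_k(B)$. Put*

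$$\eta=\frac{\delta^2}v,\qquad N=\Big\lfloor \frac{k\eta}2\Big\rfloor,\qquad a=2\ln\frac{4(\sigma+1)}\eta,$$

*and assume $N\ge1$. Then there is a trial $(s,\mu)$ of length $N$ with $s\in B$ such that, when $U\sim\mu$ and $S_0=s$,*

$$\mathbf P\big[\Lambda_t(U,Y^t)\ge tR-a\ \text{ for all }t\le N\big]\ge\eta/4 .$$

Note that neither the probability $\eta/4$ nor the allowance $a$ depends on $N$.

*Proof.* Take the initial state and the distribution of $U$ that attain $I_k(B)$, and write $p$ for the resulting probabilities. Let

$$\xi_t=\ln\frac{p(Y^t|U)}{p(Y^t)}-tR .$$

Then $\xi_0=0$ and $\mathbf E[\xi_k]\ge k\delta$. Call a time $\tau<k$ *good* if $\xi_t\ge\xi_\tau$ for all $t\in[\tau,k]$.

We first show that good times are frequent. Let $m_\tau=\min_{t\ge\tau}\xi_t$. If $\tau$ is not good, then $m_{\tau+1}=m_\tau$. If it is good, then

$$m_{\tau+1}-m_\tau\le\xi_{\tau+1}-\xi_\tau\le L_\tau,\qquad L_\tau=-\ln p(Y_{\tau+1}|Y^\tau).$$

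Since $m_0\le0$ and $m_k=\xi_k$, we get $\xi_k\le\sum_{\tau<k}L_\tau\mathbb 1\{\tau\text{ good}\}$. Moreover $\mathbf P[L_\tau>\ell]\le|\mathcal Y|e^{-\ell}$ for all $\ell$, which gives $\mathbf E[L_\tau^2]\le v$. By the Cauchy–Schwarz inequality,

$$\sum_{\tau<k}\mathbf P[\tau\text{ good}]\ge\frac{(k\delta)^2}{kv}=k\eta .$$

The times $\tau>k-N$ contribute at most $k\eta/2$ to this sum. Hence some fixed $\tau\le k-N$ is good with probability at least $\eta/2$.

We now cut at $\tau$. Each value $(y^\tau,s)$ of $(Y^\tau,S_\tau)$ defines a trial. Its state is $s$, which lies in $B$. Its distribution is the posterior distribution, given $(y^\tau,s)$, of the $N$ steps of $U$ that follow $y^\tau$. Conditioned on $(y^\tau,s)$, the process after the cut is exactly this trial started from $s$. Writing $F_t=Y_{\tau+1}^{\tau+t}$, its score is

$$\Lambda_t=\ln\frac{p(F_t|U,Y^\tau,S_\tau)}{p(F_t|Y^\tau,S_\tau)} .$$

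Therefore

$$\Lambda_t-tR=(\xi_{\tau+t}-\xi_\tau)-\ln\frac{p(F_t|U,Y^\tau)}{p(F_t|U,Y^\tau,S_\tau)}-\ln\frac{p(F_t|Y^\tau,S_\tau)}{p(F_t|Y^\tau)} . \tag{2}$$

Given $(U,Y^\tau,S_\tau)$, the first ratio is a nonnegative supermartingale in $t$ that starts at $1$. By the maximal inequality, it ever exceeds $e^{a/2}$ with probability at most $e^{-a/2}$. The second ratio is at most $1/p(S_\tau|Y^\tau)$, which exceeds $e^{a/2}$ with probability at most $\sigma e^{-a/2}$.

So the right side of (2) is at least $-a$ for all $t\le N$ with probability at least $\eta/2-(\sigma+1)e^{-a/2}=\eta/4$. Some value of $(Y^\tau,S_\tau)$ does at least as well as this average. ∎

### B. Coding Algorithm

Fix $k$ and $\delta$, let $R=c_k-\delta>0$, and take from Lemma 1 a trial $(s_B,\mu_B)$ for each closed class $B$. The codebook is random. For every message and every time, draw independently:

- a closed class $B$, uniformly;
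- a length $r$ uniformly from $\{0,\dots,\sigma-1\}$, and a word uniformly from $\mathcal X^r$;
- a strategy $U\sim\mu_B$.

Transmission consists of consecutive *attempts*. An attempt uses the draw belonging to the message and to the time at which the attempt starts. The transmitter sends the word of length $r$ and then follows $U$. After step $t$ of $U$, it evaluates the score of the trial $(s_B,\mu_B)$ on the last $t$ outputs.

If the score is below $tR-a$, the attempt is abandoned. If all $N$ tests are passed, the attempt is *complete*. In either case a new attempt starts immediately.

### C. Decoding Rule

Given $y^n$ and the codebook, the receiver can reproduce what the transmitter would have done for each message $m$. Let $K(m)$ be the number of attempts that $m$ would have started within the block. For a parameter $\kappa$, the receiver decodes to $m$ if it is the only message with $K(m)\le\kappa n$. Otherwise it declares an erasure, which we count as an error. Restarts are never signalled.

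### D. Error Analysis

**Theorem 1.** *For every FSC and every $k\ge3$,*

$$C\ge c_k-\Gamma\Big(\frac{\ln k}{\gamma k}\Big)^{1/5}.$$

*Proof.* Let $\beta=\gamma\eta/4$, and suppose for now that

$$2/(\beta N)\le\kappa\le1/2. \tag{3}$$

*The true message.* From any state there is a closed class $B$ such that $s_B$ can be reached by a path of at most $\sigma-1$ edges. With probability at least $\gamma$, an attempt draws this class, this length and suitable inputs, and the channel follows the path. By Lemma 1, each attempt is therefore complete with probability at least $\beta$, whatever the past and the current state. For this count we imagine the transmitter continuing beyond time $n$.

If $K(\mathsf M)>\kappa n$, the first $\lfloor\kappa n\rfloor$ attempts end within the block, so at most $n/N$ of them are complete. The number of complete ones stochastically dominates a binomial variable with mean $\beta\lfloor\kappa n\rfloor\ge2n/N-1$. Hence $\mathbf P[K(\mathsf M)>\kappa n]\to0$ from every initial state.

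*A wrong message.* The draws of a wrong message $m$ are independent of $Y^n$, so we may fix $y^n$. Suppose an attempt starting at a given time lasts at least $\ell$ steps. If $t=\ell-r-1$ is positive, the attempt has passed test $t$, and $t\ge\ell-\sigma$. By (1) and Markov's inequality, this has probability at most

$$e^{a-(\ell-\sigma)R}.$$

If $t\le0$, then $\ell\le\sigma$ and the bound holds trivially.

Draws at different times are independent, and the lengths of the attempts within the block add up to $n$. So a prescribed set of $K$ starting times occurs with probability at most $e^{-nR+K(a+\sigma R)}$. There are at most $e^{nh(\kappa)}$ sets with $K\le\kappa n$. Thus

$$\mathbf P[K(m)\le\kappa n]\le\exp\{-n[R-h(\kappa)-\kappa(a+\sigma R)]\}.$$

At any rate below the bracketed quantity, the union bound shows that the error probability, averaged over codebooks and summed over the $\sigma$ initial states, tends to zero. One codebook then works for all initial states, and

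$$C\ge c_k-\delta-h(\kappa)-\kappa(a+\sigma\ln|\mathcal Y|). \tag{4}$$

*The parameters.* Let $\delta=(\ln k/(\gamma k))^{1/5}$ and $\kappa=32v^2\delta/\ln k$. The theorem is trivial if $\delta\ge c_k$. It is also trivial if $\delta>1/(64v^2)$, since then $\Gamma\delta\ge\ln|\mathcal Y|\ge c_k$.

In the remaining case, $\kappa\le1/2$ and $k\delta^2\ge\delta^{-3}\ge2v$. So $N\ge1$ and $N\ge k\eta/4$, whence

$$\frac2{\beta N}\le\frac{32v^2}{\gamma\delta^4k}=\kappa .$$

This verifies (3). Since $\delta\ge k^{-1/5}$, we have

$$h(\kappa)\le\kappa\ln(e/\kappa)\le2\kappa\ln k,\qquad a\le2\ln(8\sigma v)+\ln k .$$

Substituting these in (4) bounds the total loss by $\Gamma\delta$. ∎

## IV. An Outer Bound and the Feedback Capacity

In this section we show that Theorem 1 is tight as $k$ grows. The outer bound is the classical strong converse for memoryless channels with feedback, applied to segments of length $k$.

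### A. A Strong Converse

For a closed class $B$, let $V$ be the memoryless channel with input $(s,u)$, where $s\in B$ and $u$ is a strategy of length $k$, and with output $(Y^k,S_k)$. Each of the two states accounts for at most $\ln\sigma$ nats, so the capacity of $V$ is at most

$$A_k(B)=I_k(B)+2\ln\sigma .$$

**Theorem 2.** *If $S_0\in B$, the probability of correct decoding tends to zero for every sequence of codes of rate above $A_k(B)/k$.*

*Proof.* Let $Q$ be the capacity-achieving output distribution of $V$. Then $\mathsf D(V(\cdot|s,u)\|Q)\le A_k(B)$ for every input [1, Thm. 4.5.1].

Pad the block to $j=\lceil n/k\rceil$ segments, and let $J$ be the sum of $\ln(V/Q)$ over them. The terms of $J$ are bounded and have conditional mean at most $A_k(B)$. By Azuma's inequality, $\mathbf P[J>\theta]\to0$ for $\theta=j(A_k(B)+\zeta)$ and any $\zeta>0$. A change of measure to $Q^j$ gives

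$$\mathbf P[\hat{\mathsf M}=\mathsf M,\ J\le\theta]\le e^\theta/M,$$

which tends to zero when $\zeta$ is small enough. ∎

### B. The Capacity

**Theorem 3.** *For every FSC and every $k\ge3$,*

$$c_k-\Gamma\Big(\frac{\ln k}{\gamma k}\Big)^{1/5}\le C\le c_k+\frac{2\ln\sigma}k . \tag{5}$$

*Moreover, the following hold.*

*(a) $C=\lim_kc_k=\min_sC(s)$. At rates above $C$, the error probability from the worst initial state tends to one.*

*(b) If the channel is connected, then $\underline C=\overline C=C=C(s)$ for every $s$, and the strong converse holds from every initial state.*

*(c) There is an algorithm that, given a rational $W$ and $\epsilon>0$, returns $C$ to within $\epsilon$.*

*Proof.* Theorems 1 and 2 give (5), and hence $c_k\to C$. Clearly $C\le C(s)$ for all $s$. Theorem 2, applied to a class attaining $c_k$, gives $\min_sC(s)\le c_k+(2\ln\sigma)/k$ and the strong converse. This proves (a).

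On a connected channel, Theorem 2 applies to every initial state, and $\overline C=\lim c_k=C$. Fano's inequality gives $C\le\underline C\le\overline C$. This proves (b).

For (c), find the closed classes and $w$, and choose $k$ so that both error terms in (5) are below $\epsilon/2$. Then compute the finitely many memoryless capacities that define $c_k$ to within $\epsilon/2$. ∎

The algorithm also works for computable real entries, provided the positions of the zeros are supplied. These positions cannot be read off from approximations, so there is no conflict with [8].

Part (b) is false without feedback. Consider a two-state channel whose input is a control bit and a $q$-ary symbol. State 1 delivers the symbol and state 0 erases it. The control bit either keeps the state or redraws it uniformly. This channel is connected, and the rate $\ln q$ is achievable from state 1. From state 0 without feedback, each symbol is erased with probability at least $1/2$. The rate is then at most $\frac12\ln q+\ln2$, which is smaller when $q>4$.

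## V. Reliability Function of Variable-Length Codes

In this section the channel is connected and its initial state is known to both terminals. A variable-length code decodes at a stopping time $T$ of the outputs, with error probability $P_{\mathbf e}$. For $0<R<C$, let $E(R)$ be the supremum of $\liminf(-\ln P_{\mathbf e})/\mathbf E[T]$ over sequences of codes with $\mathbf E[T]\to\infty$ and $\liminf(\ln M)/\mathbf E[T]\ge R$.

We first identify the constant that replaces Burnashev's maximal divergence. We then prove an outer bound, and finally match it with a two-phase scheme.

### A. Pairs of States

Two messages see the same outputs but may lead to different states. Define the *pair graph* on $\mathcal S^2$ by drawing $(s,s')\to(\tilde s,\tilde s')$ whenever

$$W(y,\tilde s|x,s)\,W(y,\tilde s'|x',s')>0\quad\text{for some }x,x',y.$$

Let $\mathcal P$ be the set of pairs reachable from the diagonal; it is symmetric. After any output sequence, a state possible under one message and a state possible under another form a pair in $\mathcal P$. Put

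$$D_k=\max_{(s,s')\in\mathcal P}\ \max_{u,u'}\ \mathsf D\big(p_s(\cdot|u)\,\|\,p_{s'}(\cdot|u')\big),\qquad D=\lim_{k\to\infty}\frac{D_k}k,$$

where $u,u'$ have length $k$. The sequence $D_k$ is nondecreasing. It is subadditive by the chain rule and the joint convexity of divergence, so the limit exists.

Call $(s,s')$ *refuting* if $W(y|x,s)>0=W(y|x',s')$ for some $x,x',y$. Then $D=\infty$ exactly when $\mathcal P$ contains a refuting pair.

The channel is *unifilar* if the next state is a function $f(s,x,y)$. It is *positive* if $\omega=\min W(y,s'|x,s)>0$.

**Theorem 4.** *For every connected FSC and $0<R<C$,*

$$E(R)\le D\,(1-R/C).$$

*Equality holds if the channel is unifilar or positive. In the unifilar case with $D<\infty$, $D$ is the constant for which the equation*

$$D+g(s,s')=\max_{x,x'}\sum_yW(y|x,s)\Big[\ln\frac{W(y|x,s)}{W(y|x',s')}+g\big(f(s,x,y),f(s',x',y)\big)\Big] \tag{6}$$

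*has a solution $g:\mathcal P\to\mathbb R$.*

Equation (6) describes a decision process with at most $\sigma^2$ states, so in this case $D$ is the value of a finite linear program.

### B. Outer Bound

We cut the code at a stopping time and bound the remainder by a test between two messages. The choice of the cut follows Berlin, Nakiboğlu, Rimoldi and Telatar [17].

Assume $D<\infty$ and $P_{\mathbf e}\to0$, since otherwise there is nothing to prove. Let $\lambda$ be the smallest positive value of $W(y|x,s)$. Because $\mathcal P$ is symmetric and has no refuting pair, an output that is possible under one message has conditional probability at least $\lambda$ under every message. Hence one step multiplies each posterior probability by at least $\lambda$.

Fix $k$ and $\delta\in(0,1/2)$. Let $\tau$ be the minimum of $T$ and the first time at which some posterior probability reaches $1-\delta$. The posterior $\varphi$ at time $\tau$ then satisfies

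$$1-\varphi(m)\ge\lambda\delta\qquad\text{for all }m. \tag{7}$$

*Before the cut.* If $\max_m\varphi(m)<1-\delta$, then $\tau=T$ and the decoder errs with conditional probability above $\delta$. This event thus has probability at most $P_{\mathbf e}/\delta$. So the most likely message at time $\tau$ is wrong with probability at most $\delta+P_{\mathbf e}/\delta$.

Given the past, a segment of length $k$ conveys at most $A_k=A_k(\mathcal S)$ nats. Round $\tau$ up to a multiple of $k$, letting the transmitter send a fixed letter after $T$. Fano's inequality gives

$$A_k\big(\mathbf E[\tau]/k+1\big)\ge(1-\delta-P_{\mathbf e}/\delta)\ln M-\ln2. \tag{8}$$

*After the cut.* Given $Y^\tau$ and $\mathsf M$, draw $\mathsf M'$ from $\varphi$ conditioned on differing from $\mathsf M$. Let $\mathbf P$ be the resulting joint law. Let $\mathbf Q$ be the same law, except that the outputs after $\tau$ are generated as if $\mathsf M'$ had been sent from the start. By (7),

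$$\mathbf Q[\hat{\mathsf M}=\mathsf M]=\mathbf E\sum_{m\ne m'}\frac{\varphi(m)\varphi(m')}{1-\varphi(m)}\,\mathbf P[\hat{\mathsf M}=m|\mathsf M=m',Y^\tau]\le\frac{P_{\mathbf e}}{\lambda\delta}.$$

By joint convexity, each segment of length $k$ after $\tau$ adds at most $D_k$ to $\mathsf D(\mathbf P\|\mathbf Q)$. Data processing therefore gives

$$D_k\big(\mathbf E[T-\tau]/k+1\big)\ge(1-P_{\mathbf e})\ln\frac{\lambda\delta}{P_{\mathbf e}}-\ln2. \tag{9}$$

Divide (8) and (9) by $\mathbf E[T]$ and pass to the limit to obtain

$$E(R)\le\frac{D_k}k\Big(1-\frac{(1-\delta)kR}{A_k}\Big).$$

Now let $\delta\to0$ and $k\to\infty$. By Theorem 3, $A_k/k\to C$, and the outer bound follows. ∎

### C. Two-Phase Scheme

**Lemma 2.** *Let the channel be positive or connected unifilar, and let $D'<D$. For all large $\ell$ there is a control phase of length $\ell$ with the following properties, uniformly over the past. A correct tentative decision is accepted with probability $1-o(1)$. A wrong one is accepted with probability at most $e^{-\ell D'}$.*

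We first deduce achievability from the lemma. Fix $R<R'<C$. Theorem 3 provides a code with $2\lceil e^{nR}\rceil$ messages and length $n_1=\lceil nR/R'\rceil$ that is reliable from every initial state. Discard the half of the messages with the largest error probabilities, summed over initial states. The error probability then vanishes uniformly in the message and the initial state.

A round consists of this code, which produces a tentative decision, followed by a control phase of length $\ell=n-n_1$. If the decision is not accepted, the round is erased and repeated. Each round is erased with probability $o(1)$, so

$$\mathbf E[T]=n(1+o(1)),\qquad P_{\mathbf e}\le(1+o(1))e^{-\ell D'}.$$

Thus $E(R)\ge D'(1-R/R')$. Letting $D'\to D$ and $R'\to C$ matches the outer bound. It remains to prove Lemma 2 and (6).

*Case 1: Positive channels.* Let $s,s',u,u'$ attain $D_k$, and put $G=\ln[p_s(Y^k|u)/p_{s'}(Y^k|u')]$. The control phase has $j=\lfloor\ell/k\rfloor$ segments. In each, the transmitter follows $u$ if the tentative decision is correct and $u'$ otherwise.

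Suppose it follows $u$. Split $G$ into the contribution of $Y_1$, which is at most $\ln(1/\omega)$ in magnitude, and the rest. Let $H(y_1,s_1)$ be the conditional mean of the rest given $(Y_1,S_1)=(y_1,s_1)$. It does not depend on the initial state.

Replacing the numerator of the remaining likelihood ratio by the true conditional law can only increase its mean logarithm. Convexity then gives $H\le D_{k-1}\le D_k$. From state $s$ we have $\mathbf E[D_k-H]\le\ln(1/\omega)$, and every $(y_1,s_1)$ has probability at least $\omega$. Hence $H\ge D_k-\omega^{-1}\ln(1/\omega)$ everywhere. So from any initial state,

$$\mathbf E[G]\ge D_k-b,\qquad b=(1+\omega^{-1})\ln(1/\omega).$$

Suppose instead that it follows $u'$. Since $p_{s''}(\cdot|u')\le p_{s'}(\cdot|u')/\omega$ for all $s''$, we have $\mathbf E[e^G]\le1/\omega$ from any initial state.

The receiver accepts if the $j$ values of $G$ sum to at least $j(D_k-b-1)$. By Azuma's inequality, a correct decision is accepted with probability $1-o(1)$. By Markov's inequality, a wrong one is accepted with probability at most $\exp\{-j(D_k-b-1-\ln(1/\omega))\}$. Taking $k$ large proves the lemma.

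*Case 2: Connected unifilar channels.* Here different wrong messages leave the channel in different states, and one accept strategy must work against all of them. We first make these states coincide, using the following lemma, which is proved in the Appendix.

**Lemma 3.** *In a connected unifilar channel, every pair in $\mathcal P$ has a path to a diagonal pair or to a refuting pair.*

Both terminals can compute the state $\tilde s$ implied by the tentative decision. They follow an *accept run* that starts from $\tilde s$, and a *reject run* from each $s'$ with $(\tilde s,s')\in\mathcal P$. All runs are updated with the actual outputs. The transmitter sends the inputs of the accept run if the decision is correct. Otherwise it sends those of the reject run that starts from its true state.

A reject run is discarded when an output impossible for it occurs; this never happens to the true run. The round is erased if the tentative decision has zero likelihood, or if an output impossible for the accept run occurs.

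During the first $\lceil\sqrt\ell\,\rceil$ steps, the reject runs are treated one at a time. The accept run and the run being treated use the inputs that begin a shortest path either to the diagonal or to an output that discards the reject run. Such a path exists by Lemma 3. A run that has reached the state of the accept run copies its inputs from then on, and so stays merged with it. All other inputs are a fixed letter.

If the decision is correct, the run being treated is merged or discarded within any $\sigma^2$ steps with probability at least $\lambda^{\sigma^2}$. So all runs are dealt with in time, with probability $1-o(1)$. If they are not, the round is erased. After this stage there is a single reject run, and the pair of states is diagonal.

If $D=\infty$, Lemma 3 and connectivity show that a refuting pair is reachable from every pair in $\mathcal P$. The two runs steer towards one in the same way, and the receiver accepts only if the reject run is discarded. A correct decision is accepted with probability $1-o(1)$, and a wrong one never is.

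If $D<\infty$, Lemma 3 shows that the pair graph on $\mathcal P$ is strongly connected. Consider the decision process with states $\mathcal P$, actions $(x,x')$, outputs drawn from $W(\cdot|x,s)$, and reward $\mathsf D(W(\cdot|x,s)\|W(\cdot|x',s'))$. It is finite and communicating. For such a process the average-reward optimality equation has a solution with a constant gain [18, Chs. 8–9], and this equation is (6). Iterating it shows that $D_k$ is $k$ times the gain, up to a bounded term. So the gain is $D$.

For the rest of the control phase, the two runs use maximizing inputs in (6). The receiver accepts if their accumulated log-likelihood ratio is at least $\ell D'$. Under a correct decision, (6) shows that the ratio after $t$ steps equals $tD$, plus a bounded term, plus a martingale with bounded increments. It therefore exceeds $\ell D'$ at the end with probability $1-o(1)$. Under a wrong decision, its exponential has mean at most one, so acceptance has probability at most $e^{-\ell D'}$.

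This proves Lemma 2 and completes the proof of Theorem 4. ∎

## VI. Discussion

The usual way to show that an initial state does not matter is to assume that the channel forgets it. With feedback, reachability is enough. The transmitter need not identify the state, since a high score counts against wrong messages whatever state produced it. It needs only to notice a low score promptly and try again.

The algorithm behind Theorem 3 is not efficient, and we do not claim that the exponent $1/5$ in (5) is optimal. For a channel that is not connected, the theorem determines the capacity with an unknown initial state, but not $C(s)$ for states outside the closed classes.

Theorem 4 leaves open the connected channels that are neither unifilar nor positive. Restarting repairs a failure that occurs with constant probability, which suffices for capacity. For the error exponent, a wrong decision must be rejected with probability exponentially close to one, whichever hidden state the wrong message has produced. For those channels we have proved only the outer bound.

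## Appendix: Proof of Lemma 3

Say that an output word *leads* from one state to another if, for some inputs, the channel makes this passage and emits this word with positive probability. A path in the pair graph is a pair of such passages along the same word.

Let $(s,s')\in\mathcal P$ with $s\ne s'$, and suppose that no refuting pair is reachable from it. By the definition of $\mathcal P$, some word $z_1$ leads from a state $r$ both to $s$ and to $s'$. By connectivity, some word $z_2$ leads from $s$ to $r$. So $z=z_2z_1$ leads from $s$ both to $s$ and to $s'$.

Repeat the passage from $s$ to $s$ along $zzz\cdots$. Along the same outputs, follow a second run from $s'$ with a fixed input letter. This run never meets an impossible output, because no refuting pair is reachable. Let $b_j$ be its state after $j$ copies of $z$, so that $b_0=s'$. Since $\mathcal S$ is finite, $b_i=b_j$ for some $i<j$.

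The word made of $j$ copies of $z$ leads from $s'$ to $b_j$. It also leads from $s$ to $b_i$: return to $s$ for $j-i-1$ copies, pass to $s'$ with the next copy, and follow the second run for the last $i$ copies. Hence $(s,s')$ has a path to the diagonal pair $(b_i,b_j)$. ∎
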